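\documentclass[12pt]{article}
\usepackage{amssymb}
\title{Lightface well-orderings after collapsing strong cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\bS}{\mbox{\boldmath$\Sigma$}}

\begin{document}
\maketitle

\section{Introduction.}

How simple can a parameter-free well-ordering of the reals be if many
projective sets are universally Baire? Universally Baire sets,
introduced by Feng, Magidor and Woodin in \cite{FMW}, are Lebesgue
measurable and have the Baire property. So if every $\bS^1_{n+2}$ set
is universally Baire, then a well-ordering is at best $\bS^1_{n+3}$.

Let $n\geq 1$, and let $\kappa_1<\dots<\kappa_n$ be strong cardinals.
Woodin showed that after collapsing $2^{2^{\kappa_n}}$ to $\omega$,
every $\bS^1_{n+2}$ set is universally Baire, and remains so in all
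further set generic extensions (cf.\ \cite{St}, \cite{W}). Friedman and
Schindler \cite{FS} combined this collapse with David's trick, starting
from the minimal iterable inner model $L[E^n]$ with $n$ strong
cardinals. They obtained a set generic extension $L[E^n][a]$, for a
real $a$, in which
\begin{itemize}
\item every $\bS^1_{n+2}$ set is universally Baire,
\item there is a $\Sigma^1_{n+3}(a)$ well-ordering of the reals, and
\item $a$ is a $\Pi^1_{n+4}$ singleton.
\end{itemize}
The boldface complexity is thus optimal. Eliminating the parameter,
however, costs two quantifiers and gives a lightface $\Sigma^1_{n+5}$
well-ordering. Among the problems left open in \cite{FS} is the
following.

\bigskip
{\bf Question.} Does the model of Friedman and Schindler, or some
variant of it, have a lightface $\Sigma^1_{n+4}$ well-ordering of the
reals?

\bigskip
Another problem from \cite{FS} was recently solved by Hoffelner and
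M\"uller \cite{HM}, who force a $\Delta^1_{n+3}$ well-ordering together
with measurability and the Baire property for all $\bS^1_{n+2}$ sets.
They start from $n$ Woodin cardinals, so their work does not bear on
the Question.

We show that the answer is ``no'' for every set forcing which follows
Woodin's collapse, over any ground model. The obstacle is a one-level
gain in regularity which no such forcing can undo.

For the three theorems below, let $n\geq 1$, let
$\kappa_1<\dots<\kappa_n$ be strong cardinals, and let $V[G]$ be an
arbitrary set generic extension of a
$\Col(\omega,2^{2^{\kappa_n}})$-generic extension of $V$. Call a real
$z\in V[G]$ {\em small} if $z\in V[h]$ for some $h\in V[G]$ which is
generic over $V$ for a poset in $V_{\kappa_n}$. All reals of $V$ are
small, so the theorems cover the lightface case.

\begin{thm}\label{regular}
Let $z$ be small. In $V[G]$, every $\Sigma^1_{n+4}(z)$ set of reals is
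Lebesgue measurable, has the Baire property, and is either countable or
contains a perfect set.
\end{thm}

\begin{thm}\label{order}
Let $z$ be small. In $V[G]$, there is no $\Sigma^1_{n+4}(z)$
well-ordering of the reals. Moreover, every lightface $\Sigma^1_{n+4}$
singleton of $V[G]$, and hence every $\Pi^1_{n+3}$ singleton, belongs
to $V$.
\end{thm}

\begin{thm}\label{basis}
Let $z$ be small. Every $\Sigma^1_{n+4}(z)$ formula which has a solution
in some set generic extension of $V[G]$ has a small solution in $V[G]$.
\end{thm}

By \ref{order}, both lightface bounds of \cite{FS}, namely
$\Sigma^1_{n+5}$ for the well-ordering and $\Pi^1_{n+4}$ for the
singleton, are optimal for extensions of this kind. Conversely,
$L[E^n][a]$ shows that our theorems are sharp. None of them holds with
$n+5$ in place of $n+4$, and none holds for arbitrary real parameters.
(For \ref{basis}, consider the set $\{a\}$. The real $a$ collapses
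$\kappa_n$, so it is not small.)

The main point is a reflection argument. That a name for a real
satisfies a given $\Pi^1_{n+3}$ formula in {\em all} large collapses is,
on its face, too complex a statement to reflect below a strong
cardinal. We show that it reflects nonetheless. The nearest earlier
argument we know is the one which gets $\Sigma^1_3$ absoluteness from a
reflecting cardinal (cf.\ \cite{FMW}, \cite{BF}). The use of the
embedding of a tree $T$ into $j(T)$ is borrowed from the proof of
Woodin's theorem, and the passage from absoluteness to regularity is
Solovay's \cite{So}.

Our results concern set forcing, with the strong cardinals collapsed.
We do not decide whether a $\Sigma^1_{n+4}$ well-ordering can be
obtained from $n$ strong cardinals by other means, for instance by
class forcing.

\section{Reflecting below the last strong cardinal.}

Reals are elements of $2^\omega$. We code pairs of reals by
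interleaving, and write $r=\langle (r)_0,(r)_1\rangle$. Let us say that
a formula $\chi(x)$ {\em has trees} if for every cardinal $\nu$ there
is a tree $T$ on $2\times\gamma$, for some ordinal $\gamma$, such that
every poset of size at most $\nu$ forces
$$p[T]=\{x : \chi(x)\}.$$
If $\chi$ has trees, then it has trees in every set generic extension.
It is then also absolute between any set generic extension and any
further one, because $x\in p[T]$ is absolute.

We shall use the following two published results.

\begin{enumerate}
\item[(A)] (Martin and Solovay \cite{MS}; cf.\ \cite{FMW}.) If every
set has a sharp, in particular if there is a strong cardinal, then
every $\Sigma^1_3$ formula has trees.
\item[(B)] (Woodin; cf.\ \cite{St}, Section 4, and \cite{W}.) If
$m\geq 1$ and $\kappa_1<\dots<\kappa_m$ are strong cardinals, then
$\Col(\omega,2^{2^{\kappa_m}})$ forces that every $\Pi^1_{m+2}$
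formula, and hence every $\Sigma^1_{m+3}$ formula, has trees.
\end{enumerate}

We also need three standard facts about forcing (cf.\ \cite{J}). First,
if $V[G]$ is a set generic extension and $h\in V[G]$ is set generic
over $V$, then $V[G]$ is a set generic extension of $V[h]$. Second, if
$\theta$ is infinite and $|R|\leq|\theta|$, then
$R\times\Col(\omega,\theta)$ is forcing equivalent to
$\Col(\omega,\theta)$. Third, an embedding $j\colon V\to M$ with
critical point $\kappa$ lifts to $j\colon V[h]\to M[h]$ whenever $h$ is
generic for a poset in $V_\kappa$, and such a forcing preserves the
strongness of $\kappa$.

For the rest of this section we fix $n\geq 1$ and assume only the
following.

\begin{enumerate}
\item[(1)] $\kappa$ is a strong cardinal.
\item[(2)] $\mu<\kappa$ is an infinite cardinal, and $\Col(\omega,\mu)$
forces that every $\Sigma^1_{n+2}$ formula has trees.
\end{enumerate}

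Both assumptions remain true in $V[h]$ if $h$ is generic for a poset in
$V_\kappa$. For (2), note that if $g$ is $\Col(\omega,\mu)$-generic
over $V[h]$, then $V[h][g]=V[g][h]$ is a set generic extension of
$V[g]$.

\begin{defn}
A set generic extension $W$ of $V$ is called good if
$\kappa\leq\omega_1^W$ and every $\Sigma^1_{n+3}$ formula with
parameters from $W$ is absolute between $W$ and each set generic
extension of $W$.
\end{defn}

As $\kappa$ is inaccessible, every element of $V_\kappa$ is countable
in a good extension $W$. In particular, for each poset $Q\in V_\kappa$,
the model $W$ contains filters which are $Q$-generic over $V$.

Now fix a $\Pi^1_{n+3}$ formula $\psi(r)$, possibly with real
parameters from $V$. Write
$$\psi(r)\ \equiv\ \forall u\ \chi(r,u),$$
where $\chi$ is $\Sigma^1_{n+2}$.

\begin{defn}
Let $P$ be a poset and $\dot r$ a $P$-name for a real. The pair
$(P,\dot r)$ is called $\psi$-stable if
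$P\times\Col(\omega,\theta)$ forces $\psi(\dot r)$ for all
sufficiently large ordinals $\theta$.
\end{defn}

In good extensions, stability is the same as truth.

\bigskip
{\bf Claim 1.} Let $W=V[G]$ be good, where $G\subset P$ is generic.
\begin{enumerate}
\item[(a)] If $\dot r$ is a $P$-name for a real and
$W\models\psi(\dot r^G)$, then $(P\upharpoonright p,\dot r)$ is
$\psi$-stable for some $p\in G$.
\item[(b)] If $(Q,\dot s)$ is $\psi$-stable and $h\in W$ is $Q$-generic
over $V$, then $W\models\psi(\dot s^h)$.
\end{enumerate}

{\sc Proof.} (a) By goodness, $W$ satisfies the statement ``for every
$\theta$, $\Col(\omega,\theta)$ forces $\psi(\dot r^G)$.'' Let $p\in G$
force this statement.

(b) $W$ is a generic extension of $V[h]$ by some poset $R$. Let
$\theta\geq|R|^{V[h]}$ be infinite and so large that
$Q\times\Col(\omega,\theta)$ forces $\psi(\dot s)$. If $K$ is
$\Col(\omega,\theta)$-generic over $W$, then $W[K]=V[h][K']$ for some
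$K'$ which is $\Col(\omega,\theta)$-generic over $V[h]$. Hence
$W[K]\models\psi(\dot s^h)$. By goodness, $W\models\psi(\dot s^h)$.

\bigskip
\hfill $\square$ (Claim 1)

\bigskip
The next claim is the central one. The target model of an embedding
need not agree with $V$ about large collapses, but it still recognizes
stability.

\bigskip
{\bf Claim 2.} Let $j\colon V\to M$ be an extender ultrapower with
critical point $\kappa$. Let $(P,\dot r)\in M$ be $\psi$-stable. Then
$M\models$ ``$(P,\dot r)$ is $\psi$-stable.''

\bigskip
{\sc Proof.} Let $\theta\geq\mu$ be any ordinal such that
$$R=P\times\Col(\omega,\theta)$$
forces $\psi(\dot r)$ over $V$. The poset $R$ is in $M$, and it
suffices to show that it forces $\psi(\dot r)$ over $M$. Both in $V$
and in $M$, the poset $\Col(\omega,\mu)\times\Col(\omega,\theta)$ is
equivalent to $\Col(\omega,\theta)$. So $\Col(\omega,\mu)\times R$
forces $\psi(\dot r)$ over $V$, and it is enough to show that it does
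so over $M$.

Suppose that some condition in $\Col(\omega,\mu)\times R$ forces
$\neg\psi(\dot r)$ over $M$. Let $g\times H$ be generic over $V$ and
contain this condition. It is generic over $M$ as well. Letting $r$ be
the value of $\dot r$, there is thus a real $u\in M[g][H]$ with
$$M[g][H]\models\neg\chi(r,u).$$
On the other hand $V[g][H]\models\psi(r)$, so
$$V[g][H]\models\chi(r,u).$$

Let $\nu$ be a cardinal of $V[g]$ with $\nu\geq|R|^M$. By (2), there is
a tree $T\in V[g]$ such that, over $V[g]$, every poset of size at most
$\nu$ forces
$$p[T]=\{\langle x,y\rangle : \chi(x,y)\}.$$
(Parameters are absorbed into $T$.) As $M\subset V$, the poset $R$ has
size at most $\nu$ in $V[g]$. So there is $f\in V[g][H]$ such that
$(\langle r,u\rangle,f)$ is a branch through $T$.

Lift $j$ to $j\colon V[g]\to M[g]$. Then
$(\langle r,u\rangle,j\circ f)$ is a branch through $j(T)$ which lies
in $V[g][H]$. The tree $j(T)$ and the real $\langle r,u\rangle$ both
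belong to $M[g][H]$. By absoluteness of well-foundedness,
$$M[g][H]\models\langle r,u\rangle\in p[j(T)].$$

The embedding $j$ fixes the real parameters of $\chi$. So by
elementarity, over $M[g]$ every poset of size at most $j(\nu)$ forces
$$p[j(T)]=\{\langle x,y\rangle : \chi(x,y)\}.$$
Since $|R|^M\leq\nu\leq j(\nu)$, this applies to $R$. Therefore
$M[g][H]\models\chi(r,u)$, which contradicts the choice of $u$.

\bigskip
\hfill $\square$ (Claim 2)

\bigskip
{\bf Claim 3.} If $(P,\dot r)$ is $\psi$-stable, then there is a
$\psi$-stable pair $(Q,\dot s)\in V_\kappa$. If $P$ forces
$(\dot r)_0\notin V$, then we may also arrange that $Q$ forces
$(\dot s)_0\notin V$.

\bigskip
{\sc Proof.} Pick $\lambda>\kappa$ with $(P,\dot r)\in V_\lambda$. By
(1), there is an extender ultrapower $j\colon V\to M$ with critical
point $\kappa$, such that $j(\kappa)>\lambda$ and $V_\lambda\subset M$.
By Claim 2, $M$ satisfies ``$(P,\dot r)$ is a $\psi$-stable pair in
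$V_{j(\kappa)}$.''

Suppose in addition that $P$ forces $(\dot r)_0\notin V$. Every
condition of $P$ lies in a filter which is generic over $V$, hence over
$M$, and $M\subset V$. So over $M$, the poset $P$ forces
$(\dot r)_0\notin M$.

Both assertions now follow from the elementarity of $j$.

\bigskip
\hfill $\square$ (Claim 3)

\bigskip
We conclude that $\Sigma^1_{n+4}$ truth in a good extension is decided
in $V$, by a condition which does not mention the extension.

\bigskip
{\bf Claim 4.} Let $W$ be good. Then $W\models\exists r\,\psi(r)$ if
and only if there is a $\psi$-stable pair in $V_\kappa$. In this case,
$W$ has a witness of the form $\dot s^h$, where $h\in W$ is generic
over $V$ for a poset in $V_\kappa$.

\bigskip
{\sc Proof.} If $W\models\exists r\,\psi(r)$, then Claim 1 (a) gives a
$\psi$-stable pair, and Claim 3 gives one in $V_\kappa$. Conversely,
let $(Q,\dot s)\in V_\kappa$ be $\psi$-stable. Pick $h\in W$ which is
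$Q$-generic over $V$. By Claim 1 (b), $W\models\psi(\dot s^h)$.

\bigskip
\hfill $\square$ (Claim 4)

\section{Deriving the theorems.}

Let $\kappa_1<\dots<\kappa_n$ and $V[G]$ be as in the introduction, and
put $\kappa=\kappa_n$. Then (1) holds. If $n=1$, then (2) holds with
$\mu=\omega$, by (A). If $n>1$, then (2) holds with
$\mu=2^{2^{\kappa_{n-1}}}$, by (B) for $m=n-1$. By (B) for $m=n$, the
model $V[G]$ and all its set generic extensions are good.

Now let $z$ be small, say $z\in V[h]$, where $h\in V[G]$ is generic for
a poset in $V_\kappa$. Then (1) and (2) hold in $V[h]$, and $V[G]$ and
its set generic extensions are good extensions of $V[h]$. Also, a real
which is small over $V[h]$ is small over $V$. As we shall only use (1),
(2) and goodness, we may replace $V$ by $V[h]$ and assume that
$z\in V$. When $z\in V$ to begin with, no replacement is made.

\bigskip
{\sc Proof} of \ref{regular}. Let
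$$A=\{x : V[G]\models\exists w\ \varphi(x,w,z)\},$$
where $\varphi$ is $\Pi^1_{n+3}$. For a real $x$, let $\psi_x(w)$ be
the formula $\varphi(x,w,z)$. Let $\sigma(x)$ be the statement ``there
is a $\psi_x$-stable pair of rank less than $\kappa$.'' It is a first
order statement about $x$, $z$ and $\kappa$.

Suppose that $x\in V[G]$ is a Cohen real or a random real over $V$.
Then (1) and (2) hold in $V[x]$, and $V[G]$ is a good extension of
$V[x]$. Claim 4, applied in $V[x]$, gives
$$x\in A\quad\mbox{iff}\quad V[x]\models\sigma(x).\eqno(*)$$

Let $\dot x$ be the canonical name for the random real. Let $B$ be a
Borel set coded in $V$ which represents the Boolean value of
$\sigma(\dot x)$ in the measure algebra of $V$. By $(*)$, if
$x\in V[G]$ is random over $V$, then $x\in A$ iff $x\in B$. Since
$V_{\omega+1}$ is countable in $V[G]$, the reals which are not random
over $V$ form a null set. So $A\triangle B$ is null, and $A$ is
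measurable. The same argument with Cohen reals and the category algebra
shows that $A$ has the Baire property.

It remains to prove the perfect set property. If $A\subset V$, then $A$
is countable in $V[G]$. So suppose that $x\in A\setminus V$, and pick
$w\in V[G]$ with $V[G]\models\varphi(x,w,z)$. Let
$$\psi(r)\ \equiv\ \varphi((r)_0,(r)_1,z).$$
Apply Claim 1 (a) to a name $\dot r$ for $\langle x,w\rangle$, and
strengthen the resulting condition so that it forces
$(\dot r)_0\notin V$. Claim 3 then gives a $\psi$-stable pair
$(Q,\dot s)\in V_\kappa$ such that $Q$ forces $(\dot s)_0\notin V$.

Work in $V[G]$. Let $(D_i : i<\omega)$ list the dense open subsets of
$Q$ which lie in $V$. No condition decides all digits of $(\dot s)_0$.
We may therefore choose $q_t\in Q$, for $t\in 2^{<\omega}$, so that
\begin{itemize}
\item $q_t\in D_{|t|}$, and $q_t$ decides
$(\dot s)_0\upharpoonright|t|$;
\item $q_{t^\frown 0}$ and $q_{t^\frown 1}$ extend $q_t$, and they
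decide some digit of $(\dot s)_0$ differently.
\end{itemize}
For $c\in 2^\omega$, the conditions $q_{c\upharpoonright i}$ generate a
filter $h_c$ which is $Q$-generic over $V$. By Claim 1 (b),
$(\dot s^{h_c})_0\in A$. The map $c\mapsto(\dot s^{h_c})_0$ is
continuous and injective, so its range is a perfect subset of $A$.

\bigskip
\hfill $\square$ (\ref{regular})

\bigskip
{\sc Proof} of \ref{order}. Interleaving is a recursive homeomorphism
of $2^\omega\times 2^\omega$ with $2^\omega$. So by \ref{regular},
every $\Sigma^1_{n+4}(z)$ subset of the plane has the Baire property.
No well-ordering of $2^\omega$ has the Baire property (\cite{K},
Theorem 8.48). This proves the first assertion.

For the second, take $z=0$. The preceding proof shows that a
$\Sigma^1_{n+4}$ set with an element outside $V$ contains a perfect
set. Such a set is not a singleton.

\bigskip
\hfill $\square$ (\ref{order})

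\bigskip
{\sc Proof} of \ref{basis}. Suppose that $\exists w\,\varphi(x,w,z)$
has a solution in a set generic extension $V[G][K]$, where $\varphi$ is
$\Pi^1_{n+3}$. Let $\psi(r)$ be $\varphi((r)_0,(r)_1,z)$. Claim 4,
applied to the good extension $V[G][K]$, shows that there is a
$\psi$-stable pair in $V_\kappa$. Claim 4, applied to $V[G]$, then
gives a small real $r$ with $V[G]\models\psi(r)$. The real $(r)_0$ is
as desired.

\bigskip
\hfill $\square$ (\ref{basis})

\section{Two remarks.}

The first remark shows how unusual the parameter of the
Friedman--Schindler well-ordering has to be.

\bigskip
{\bf Fact 1.} Let $V[G]$ be as in the introduction. In $V[G]$, the set
of reals $z$ for which there is a $\Sigma^1_{n+4}(z)$ well-ordering of
the reals is null and meager.

\bigskip
{\sc Proof.} Every real which is Cohen or random over $V$ is small. The
former reals form a comeager set, and the latter form a set of measure
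one. Now apply \ref{order}.

\bigskip
\hfill $\square$ (Fact 1)

\bigskip
The second remark is that the exact size of the collapse does not
matter. One might hope to evade \ref{order} by collapsing less, as in
\cite{W}. This cannot help as long as the last strong cardinal is at
most $\omega_1$ and Woodin's absoluteness is retained.

\bigskip
{\bf Fact 2.} Let $\kappa_1<\dots<\kappa_n$ be strong, where $n\geq 1$.
Let $W$ be any set generic extension with $\kappa_n\leq\omega_1^W$
which is $\Sigma^1_{n+3}$-correct in its own set generic extensions.
Then \ref{regular} and \ref{order} hold with $W$ in place of $V[G]$.

\bigskip
{\sc Proof.} $W$ is good, and the proofs of \ref{regular} and
\ref{order} used nothing else about $V[G]$.

\bigskip
\hfill $\square$ (Fact 2)

\end{document}
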